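\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{SO(3) Gauge Symmetry and Nearly Tri-bimaximal Neutrino Mixing
from the Global Minimum of the Higgs Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the observed neutrino mixing can arise from the most general
renormalizable Lagrangian with an $SO(3)\times U(1)_{B-L}$ gauge symmetry broken
by one triplet and one quintuplet. No discrete symmetry, CP invariance,
supersymmetry or vacuum alignment is imposed. The global minimum of the Higgs
potential is determined in an explicit open domain of couplings, where it leaves
four parameters for the nine neutrino observables. With $\theta_{12}$,
$\theta_{13}$ and the two mass splittings as input, it gives normal ordering,
$m_1\simeq0.34$~meV, $m_{\beta\beta}\simeq1.2$~meV and
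$(\sin^2\theta_{23},\delta)=(0.493,\pi)$, or the experimentally disfavored
mirror solution $(0.507,0)$. The mass ratios and flavor couplings of three heavy
pseudo-Dirac neutrinos are fixed as well.
\end{abstract}

\noindent PACS numbers: 14.60.Pq, 12.60.-i, 11.30.Hv, 14.60.St

\section*{}

The standard model offers no reason for the pattern of neutrino masses and
mixing. A family gauge symmetry can supply one only if the vacuum that breaks it
is derived from the theory. This note carries out such a derivation for SO(3).

A recent global analysis that includes the 2026 JUNO data~\cite{Bari} prefers
normal ordering at $3.9\sigma$ and gives
\begin{align}
&\sin^2\theta_{12}=0.3047^{+0.0057}_{-0.0054},\qquad
\sin^2\theta_{13}=0.02218^{+0.00055}_{-0.00056},\nonumber\\
&\sin^2\theta_{23}=0.491^{+0.047}_{-0.021},\qquad
\delta/\pi=1.19^{+0.16}_{-0.13},\label{data}\\
&\Delta m^2_{21}=(7.47\pm0.08)\times10^{-5}\ {\rm eV}^2,\qquad
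\Delta m^2_{31}=(2.509\pm0.014)\times10^{-3}\ {\rm eV}^2.\nonumber
\end{align}
An independent analysis~\cite{Val} finds $\delta/\pi=1.08^{+0.12}_{-0.11}$ and
$\sin^2\theta_{23}=0.546$, the latter with the $2\sigma$ range $0.454$--$0.576$.

These angles are close to tri-bimaximal mixing~\cite{HPS}. Wu~\cite{Wu1,Wu2}
obtained a nearly tri-bimaximal pattern from a gauged SO(3) family symmetry,
supplemented by $Z_2\times Z_4$ and approximate global U(1) symmetries. There the
vacuum is parametrized and no potential is minimized, so the relative orientation
of the two family Higgs fields, which determines the mixing, is an input. The two
predictive cases of Ref.~\cite{Wu2} have $|V_{e2}|^2=1/3$. This means
$\sin^2\theta_{12}=0.341$, about six standard deviations above
Eq.~(\ref{data}).

Other work has addressed the vacuum in several ways. SO(3) can be broken to
$A_4$~\cite{BG}, and its vacuum can be aligned with supersymmetric driving
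fields~\cite{King,KZ}. The natural extrema of potentials with large continuous
flavor groups give degenerate neutrinos and need added
perturbations~\cite{AGIM}. Without supersymmetry, alignment from a general
renormalizable potential has been achieved with enlarged finite
groups~\cite{BaG,HS,Kri}. The closest earlier construction is that of
Lam~\cite{Lam}, who used a complex quintuplet of $U(1)\times SO(3)$ and noted
that its potential is that of a spin-2 Bose condensate. He did not include its
couplings to a triplet. Those couplings act like the linear and quadratic Zeeman
terms of the condensate, where phases of broken axial symmetry are
known~\cite{KU,KN}. It will be seen that such a phase yields realistic mixing.
To my knowledge, no earlier model defined only by continuous gauge symmetries and
field content has given viable predictions for lepton mixing at the global
minimum of its general renormalizable potential.

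The gauge group is that of the standard model times $SO(3)\times U(1)_{B-L}$, and
the fields are listed in Table~\ref{fields}. The lepton multiplets are those of
Refs.~\cite{Wu1,Wu2}. The family Higgs fields are a real vector $\phi$ and a
complex symmetric traceless matrix $\Phi$. Quarks are SO(3) singlets. The
anomalies $SO(3)^2Y$ and $SO(3)^2(B-L)$ are proportional to $-1+1$ and $-2+1+1$,
and the remaining ones cancel as usual with three $\nu_R$.

\begin{table}[ht]
\centering
\caption{Leptons and scalars with their gauge quantum numbers.}
\label{fields}
\medskip
\begin{tabular}{|c|ccccc|ccc|}
\hline
 & $l$ & $e_R$ & $E_{L,R}$ & $\nu_R$ & $N_L$ & $H$ & $\phi$ & $\Phi$\\
\hline
$SU(2)_L$ & 2 & 1 & 1 & 1 & 1 & 2 & 1 & 1\\
$Y$ & $-1/2$ & $-1$ & $-1$ & 0 & 0 & $1/2$ & 0 & 0\\
$SO(3)$ & 3 & 3 & 3 & 3 & 3 & 1 & 3 & 5\\
$B-L$ & $-1$ & $-1$ & $-1$ & $-1$ & 0 & 0 & 0 & 1\\
\hline
\end{tabular}
\end{table}

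With the generators $(t^a)_{bc}=-i\epsilon_{abc}$, the allowed lepton masses and
Yukawa interactions are
\begin{align}
-{\cal L}_Y={}&y_\nu\,\bar l\tilde H\nu_R+\xi\,\bar N_L\Phi\,\nu_R
+\tfrac12\mu_N\bar N_LN_L^c+y_e\,\bar lHE_R\nonumber\\
&+\bar E_L(M_E+\xi_E\,\phi\cdot t)E_R
+\bar E_L(M'_E+\xi'_E\,\phi\cdot t)e_R+{\rm H.c.}
\label{Yuk}
\end{align}
All coefficients may be complex. The term $\bar lHe_R$ has been removed by a
rotation of $(e_R,E_R)$, and $\bar N_L(\phi\cdot t)N_L^c$ vanishes because $t^a$
is antisymmetric.

Let $\langle H\rangle=v$, and choose the gauge $\langle\phi\rangle=w\,z$, where
$x,y,z$ are the unit vectors of family space. The charged lepton mass matrix
commutes with $t^3$. Its eigenstates therefore lie along $z$ and
$(x\pm iy)/\sqrt2$, with $t^3=j=0,\pm1$, as in the known non-abelian embedding of
$L_\mu-L_\tau$~\cite{HJLV}. The light masses are
\begin{equation}
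m_{(j)}=\frac{|y_e|v}{\sqrt{1+|R_j|^2}},\qquad
R_j=\frac{M_E+j\xi_Ew}{M'_E+j\xi'_Ew}.
\end{equation}
A M\"obius function can take any three distinct values at three points, so
$m_e$, $m_\mu$ and $m_\tau$ can be fitted. We take the electron to be the state
$j=0$. The neutral fermions form an inverse see-saw~\cite{MV}. Integrating out
$\nu_R$ sets $\bar N_L=-y_\nu v\,\bar\nu_L(\xi\Phi)^{-1}$, which gives
\begin{equation}
M_\nu=\mu_N\,\frac{y_\nu^2v^2}{\xi^2}\,\langle\Phi\rangle^{-2}.
\label{Mnu}
\end{equation}
Small neutrino masses are technically natural, since a global U(1) is restored at
$\mu_N=0$. All mixing parameters and neutrino mass ratios depend only on the
direction of $\langle\Phi\rangle$ relative to $z$.

We now turn to the potential. Since ${\rm Sym}^2\,5=1+5+9$,
${\rm Sym}^2\,3=1+5$ and $5\otimes5=1+3+5+7+9$, there are three quartic
invariants of $\Phi$, one invariant of type $\phi\Phi^\dagger\Phi$ and two of
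type $\phi^2\Phi^\dagger\Phi$. The most general renormalizable potential is thus
\begin{equation}
{\cal V}={\cal V}_0-\lambda_1F^2-\lambda_2|\tr\Phi^2|^2
-\kappa_1\,\phi\cdot F-\kappa_2|\Phi\phi|^2,\qquad
F_a=2\,\tr(\Phi^\dagger t^a\Phi),
\label{pot}
\end{equation}
where ${\cal V}_0$ is a quadratic polynomial in $\phi^2$,
$\rho^2=\tr\Phi^\dagger\Phi$ and $H^\dagger H$. Hermiticity makes every
coefficient real.

Take $\kappa_2>0$ and write $\Phi=\rho\hat\Phi$. From here on $F$ is evaluated on
$\hat\Phi$, and $A=\tr\hat\Phi^2$. Up to a function of the norms,
${\cal V}=\frac12\kappa_2w^2\rho^2\,W$ with
\begin{gather}
W=\alpha|A|^2+\frac{\beta}{12}\left(4-4|A|^2-F^2\right)-\gamma F_z
+1-2|\hat\Phi z|^2,\label{W}\\
\alpha=\frac{2(4\lambda_1-\lambda_2)\rho^2}{\kappa_2w^2},\qquad
\beta=\frac{24\lambda_1\rho^2}{\kappa_2w^2},\qquad
\gamma=\frac{2\kappa_1}{\kappa_2w}.
\end{gather}
At a global minimum of ${\cal V}$ with $w\rho\ne0$, the matrix $\hat\Phi$
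minimizes $W$ on the unit sphere. We consider the domain
\begin{equation}
0.9<\alpha<\beta/3,\qquad \beta>50,\qquad |\gamma|<1/5.
\label{dom}
\end{equation}
Every neighborhood in this domain is reached by an open set of couplings. To see
this, take ${\cal V}_0$ to be a sum of squares that fixes the three norms, and
multiply $\lambda_i$ and $\kappa_i$ by a common small factor. Then ${\cal V}$ is
bounded below, the norms at its global minimum approach the chosen values, and
the common factor cancels in $\alpha,\beta,\gamma$.

To describe the vacuum, introduce the frame $k=(s,0,c)$, $y$, $n=(-c,0,s)$, with
$s=\sin\vartheta$ and $c=\cos\vartheta$. In this frame consider
\begin{equation}
\hat\Phi=\frac12\begin{pmatrix}
h+\varepsilon& if&2d\\ if&\varepsilon-h&0\\ 2d&0&-2\varepsilon
\end{pmatrix},\qquad
f=\sqrt{1-A},\quad h=\sqrt{1+A-3\varepsilon^2-4d^2},
\label{form}
\end{equation}
with real $A,\varepsilon,d$. It has unit norm, $\tr\hat\Phi^2=A$ and
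$F=2f(h\,n-d\,k)$. With $r^2=\varepsilon^2+d^2$, Eq.~(\ref{W}) becomes
\begin{equation}
W=\alpha A^2+\beta f^2r^2+s^2-2\gamma f(hs-dc)-c^2\varepsilon(h-\varepsilon)
-2s^2r^2-2dsc(h-\varepsilon).
\label{W4}
\end{equation}
Its derivatives with respect to $A,\varepsilon,d,\vartheta$ vanish when
\begin{align}
2A\Big(\alpha+\frac{\gamma s}{fh}\Big)&=\beta r^2+\frac{c^2\varepsilon}{2h}
+dc\Big(\frac\gamma f+\frac sh\Big)
+\frac{\gamma s(3\varepsilon^2+4d^2)}{fh},\label{eA}\\
B_1\varepsilon&=c^2h-2dsc,\label{ee}\\
B_2d&=2c\,[(h-\varepsilon)s-\gamma f],\label{ed}\\
\gamma f(hc+ds)&=sc\,(1+\varepsilon h-3\varepsilon^2-2d^2)
-d(h-\varepsilon)(c^2-s^2),\label{et}
\end{align}
where
\[
B_1=2\beta f^2+2c^2-4s^2+\frac{3P}h,\quad
B_2=2\beta f^2-4s^2+\frac{4P}h,\quad
P=2\gamma fs+c^2\varepsilon+2dsc.
\]
Using Eq.~(\ref{et}) on the right side of Eq.~(\ref{ed}) gives
\begin{equation}
B_3d=-2sc\,(2\varepsilon h-A),\qquad
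B_3=B_2\Big(h+\frac{ds}c\Big)-2c^2(h-\varepsilon)+4dsc.
\label{ed2}
\end{equation}

The result on the vacuum is the following. \emph{In the domain (\ref{dom}), $W$
has exactly one global minimum up to gauge transformations. It has the form
(\ref{form}), it lies in the box}
\begin{equation}
0<A<\frac{0.65}\beta,\qquad \frac{0.45}\beta<\varepsilon<\frac{0.52}\beta,\qquad
|d|<\frac{0.4}{\beta^2},\qquad |s|<0.21\quad(c>0),
\label{box}
\end{equation}
\emph{and it is the only solution of Eqs.~(\ref{eA})--(\ref{et}) in that box.}

For the proof, let $C\hat\Phi=R\hat\Phi^*R$ with $R={\rm diag}(1,-1,1)$, and call
$\hat\Phi$ even if $C\hat\Phi=\hat\Phi$. We first minimize $W$ among even
matrices and remove this restriction at the end. An even matrix has imaginary
$xy$ and $yz$ entries, and its other entries are real. A choice of $\vartheta$
removes the $yn$ entry and makes $f\ge0$. The gauge transformation
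$\hat\Phi\to-\hat\Phi$ and the rotation by $\pi$ about $z$ then give $h\ge0$ and
$c\ge0$ without changing $A$. So Eq.~(\ref{form}) covers all even matrices.

The first step is to locate the minimum roughly. Let $p_m$ be the weight in
$\hat\Phi$ of the component with angular momentum $m=-2,\dots,2$ along $z$. Then
$F_z=\sum mp_m$ and $|\hat\Phi z|^2=\sum(4-m^2)p_m/6$, so that
\[
-\gamma F_z+1-2|\hat\Phi z|^2=\sum_m p_m\Big(\frac{m^2}3-\gamma m\Big)-\frac13
\ge-\frac13 .
\]
The trial point $A=\varepsilon=d=0$, $s=\gamma$ has $W=-\gamma^2\le0$. A minimum
must therefore obey $\alpha A^2+\beta(1-A)r^2\le1/3$. Since
$1/3-0.9A^2<0.4(1-A)$ for all $A$, this gives $|A|<0.61$ and $r^2<0.4/\beta$.
Hence $r<0.09$ and $f,h<1.27$.

Next put $u=s-\gamma fh-dc(h-\varepsilon)$ and rewrite Eq.~(\ref{W4}) as
\begin{align*}
W+\gamma^2={}&\alpha A^2+u^2+\beta f^2r^2
+\big[\gamma^2(1-f^2h^2)+c^2\varepsilon^2\big]\\
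&-\big[d^2c^2(h-\varepsilon)^2+2s^2r^2\big]
+\big[2\gamma cf(1-h^2+h\varepsilon)\,d-c^2h\,\varepsilon\big].
\end{align*}
The first bracket is non-negative and the second is at most $4r^2$. The modulus
of the third is at most $0.39|d|+1.27|\varepsilon|\le1.33\,r$. At a minimum
$W+\gamma^2\le0$ and $\beta f^2-4>15.5$, so
$0.9A^2+u^2\le1.33^2/62<0.029$. It follows that
\begin{equation}
|A|<0.18,\qquad r<0.09,\qquad |s|<\tfrac12,\qquad 0.88<f,h<1.09 .
\label{rough}
\end{equation}
The minimum is thus an interior point, and Eqs.~(\ref{eA})--(\ref{ed2}) hold
there.

The second step is to sharpen these bounds. From (\ref{rough}) we have
$|P|/h<0.44$, $B_{1,2}>1.58\beta$ and $B_3>1.25\beta$. Equations (\ref{ee}),
(\ref{ed2}) and (\ref{et}) then give, in this order,
\[
0<\varepsilon<0.75/\beta,\qquad |d|<0.15/\beta,\qquad |s|<0.21 .
\]
In Eq.~(\ref{eA}) the coefficient of $A$ now exceeds $1.69$, and the modulus of
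the right side is below $1.09/\beta$. Hence $|A|<0.65/\beta$, and
\[
0.993<f,h<1.007,\qquad |P|<0.11,\qquad 1.97\beta<B_1<2.08\beta,\qquad
B_3>1.9\beta .
\]
A second use of Eqs.~(\ref{ee}) and (\ref{ed2}) gives the bounds on $\varepsilon$
and $d$ in (\ref{box}). On the right side of Eq.~(\ref{eA}) the first term then
exceeds $0.2/\beta$, the second is positive, and the last two together are below
$0.3/\beta^2$ in modulus. So $A>0$, and every even minimum lies in the box.

The third step is uniqueness. Differentiating Eq.~(\ref{W4}) twice gives,
everywhere in the box,
\[
W_{AA},W_{\vartheta\vartheta}>1.7,\qquad
W_{\varepsilon\varepsilon},W_{dd}>95,\qquad
|W_{A\varepsilon}|,|W_{d\vartheta}|<2.2,
\]
and the other four mixed derivatives are below $0.5$ in modulus. These bounds can
be read off from the following expressions, each accurate to $0.1$ or better:
\begin{gather*}
W_{A\varepsilon}\simeq-2\beta\varepsilon-\tfrac12c^2,\qquad
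W_{d\vartheta}\simeq-2\cos2\vartheta-2\gamma s,\qquad
W_{\varepsilon\varepsilon}\simeq B_1,\qquad W_{dd}\simeq B_2,
\end{gather*}
and from the following, each accurate to $0.06$:
\[
W_{Ad}\simeq-c(\gamma+s),\qquad
W_{\varepsilon d}\simeq W_{\varepsilon\vartheta}\simeq2sc,\qquad
W_{A\vartheta}\simeq0,
\]
together with $W_{AA}>2\alpha-0.09$ and
$W_{\vartheta\vartheta}>2\cos2\vartheta-0.09$. In the variables
$(A,5\varepsilon,5d,\vartheta)$ the Hessian is strictly diagonally dominant with
a positive diagonal. Thus $W$ is strictly convex in the box and has only one
stationary point there.

The last step is to show that no other matrix does as well. Let $\hat\Phi_0$ be
any global minimum of $W$ on the full unit sphere, with values $F_0$ and $A_0$.
A rotation about $z$ and a $B-L$ phase make $F_{0y}=0$ and $A_0\ge0$. Put
$a=\beta/12$ and $b=\beta/3-\alpha$, which are both positive, and define the real
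quadratic form
\[
Q(\hat\Phi)=-2a\,F_0\cdot F-2bA_0\,{\rm Re}\,A-\gamma F_z-2|\hat\Phi z|^2 .
\]
On the unit sphere it satisfies
\begin{equation}
Q(\hat\Phi)-Q(\hat\Phi_0)=W(\hat\Phi)-W(\hat\Phi_0)+a|F-F_0|^2+b|A-A_0|^2 .
\end{equation}
Hence $\hat\Phi_0$ lies in the lowest eigenspace of $Q$, and every unit vector of
that eigenspace is a global minimum of $W$ with $A=A_0$. The orthogonal
involution $C$ reverses $F_y$, conjugates $A$, and preserves $F_x$, $F_z$ and
$|\hat\Phi z|$. It therefore preserves $Q$ and its lowest eigenspace. Write
$\hat\Phi_0=\Phi_++i\Phi_-$ with $\Phi_\pm$ even. Then $i\Phi_-$ belongs to the
lowest eigenspace. If it were nonzero, the normalized $\Phi_-$ would be an even
minimum of $W$ with $A=-A_0\le0$, contrary to (\ref{box}). So $\hat\Phi_0$ is
even, and the proof is complete.

Up to relative corrections of order $1/\beta$, the vacuum is
\begin{equation}
s\simeq\gamma,\qquad \varepsilon\simeq\frac{c^2}{2\beta},\qquad
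\frac A\varepsilon\simeq\frac{c^2}{2(\alpha+\gamma^2)},\qquad
d\simeq-2\varepsilon(2\varepsilon-A)\tan\vartheta .
\label{lead}
\end{equation}
The three coupling ratios can be traded for $s$, $\varepsilon$ and $A$. The last
relation contains no coupling, and it will fix the atmospheric angle. With the
overall scale in Eq.~(\ref{Mnu}), the neutrino sector has four parameters.

We can now diagonalize the mass matrix. Squaring Eq.~(\ref{form}) gives
$\hat\Phi^2=KXK$, with $K={\rm diag}(1,i,1)$ and
\begin{equation}
X=\frac12\begin{pmatrix}
h\varepsilon+A-\varepsilon^2& f\varepsilon& d(h-\varepsilon)\\
f\varepsilon& h\varepsilon-A+\varepsilon^2+2d^2& fd\\
d(h-\varepsilon)& fd& 2r^2
\end{pmatrix}.
\label{X}
\end{equation}
Let $V_\nu^TXV_\nu={\rm diag}(x_1,x_2,x_3)$ with $V_\nu$ real orthogonal. Then
$m_i\propto1/|x_i|$, and the signs of the $x_i$ are the CP parities. Projecting
on the charged lepton states gives the mixing matrix
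\begin{equation}
V=\begin{pmatrix}
c&0&s\\[2pt]
\frac s{\sqrt2}&-\frac1{\sqrt2}&-\frac c{\sqrt2}\\[4pt]
\frac s{\sqrt2}&\frac1{\sqrt2}&-\frac c{\sqrt2}
\end{pmatrix}V_\nu ,
\label{V}
\end{equation}
up to the interchange of the $\mu$ and $\tau$ rows. Reversing the sign of
$\gamma$ has the same effect as this interchange, so we take $s\ge0$. The matrix
$V$ is real. Thus $\sin\delta=0$ and the Majorana phases are trivial throughout
the domain, although CP was not imposed on Eq.~(\ref{Yuk}).

The upper $2\times2$ block of $X$ is diagonalized by an angle $\theta$ with
\begin{equation}
\cot2\theta=\frac{A-r^2}{f\varepsilon},\qquad
x_{1,2}\simeq\frac12\Big(h\varepsilon+d^2\pm\frac{f\varepsilon}{\sin2\theta}\Big),
\qquad x_3\simeq r^2 .
\label{eig}
\end{equation}
The entries $X_{13}$ and $X_{23}$ add two small rotations,
\begin{gather}
V_\nu\simeq\begin{pmatrix}\cos\theta&-\sin\theta&0\\
\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix}
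\begin{pmatrix}1&0&\omega_1\\0&1&\omega_2\\-\omega_1&-\omega_2&1\end{pmatrix},
\nonumber\\
\omega_1=\frac{d\,[(h-\varepsilon)\cos\theta+f\sin\theta]}{2(x_3-x_1)},\qquad
\omega_2=\frac{d\,[f\cos\theta-(h-\varepsilon)\sin\theta]}{2(x_3-x_2)} .
\label{om}
\end{gather}
The terms omitted in Eqs.~(\ref{eig}) and (\ref{om}) are of second order in
$\omega_i$. For $\gamma=0$ one has $s=d=0$, so that $\theta_{13}=0$ and
$\theta_{23}=45^\circ$ exactly. Tri-bimaximal mixing is the special case
$\gamma=0$, $\alpha\simeq\sqrt2$, which lies inside the domain.

The data leave no freedom in labeling the states. In the box, Eqs.~(\ref{eA}) and
(\ref{ed2}) give $A<0.61\varepsilon$ and $|d|<\varepsilon^2$, so
$29^\circ<\theta<46^\circ$. The eigenvalue $x_1\simeq\varepsilon$ is then more
than ten times larger than the other two. Its eigenvector has an electron
component close to $c\cos\theta>0.67$, and can only be $\nu_1$. The measured
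$|V_{e1}|>0.81$ requires $\theta\lesssim36^\circ$. This implies
$x_2<-0.02\,\varepsilon$, whereas $0<x_3<0.011\,\varepsilon$. Both $\omega_i$ are
therefore small, the third state has the smallest electron component, and it is
the heaviest. The ordering is normal, with CP parities $(+,-,+)$.

Two sum rules follow. If $d$ is neglected, Eq.~(\ref{X}) gives
$(x_1-x_2)\cos2\theta=A-\varepsilon^2$, $4x_1x_2=-(A-2\varepsilon^2)^2$ and
$x_3=\varepsilon^2$, while $\theta=\theta_{12}$. Eliminating $A$ and
$\varepsilon$, we find
\begin{equation}
(m_1+m_2)\cos2\theta_{12}\simeq2\sqrt{m_1m_2}+\frac{m_1m_2}{m_3}.
\label{SR1}
\end{equation}
Without its small last term this reads
$\tan(45^\circ-\theta_{12})=\sqrt{m_1/m_2}$, a relation of the
Gatto--Sartori--Tonin type~\cite{GST} for the departure from maximal solar
mixing.

The third column of Eq.~(\ref{V}) gives
$\sin^2\theta_{23}-\frac12\simeq(\omega_1\sin\theta+\omega_2\cos\theta)/c$. For
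the row order shown $|V_{\mu1}|<|V_{\tau1}|$, which corresponds to $\delta=\pi$.
Interchanging the rows gives $\delta=0$ and reverses the sign of the deviation.
Inserting $d$ from Eq.~(\ref{lead}), and writing $s_{ij}=\sin\theta_{ij}$,
$c_{ij}=\cos\theta_{ij}$, we obtain
\begin{equation}
\sin^2\theta_{23}-\frac12\simeq\cos\delta\,\frac{s_{13}}{c_{13}^2}
\,(2-\cot2\theta_{12})
\left[\frac{c_{12}(c_{12}-s_{12})\,m_2}{m_2+m_3}
-\frac{s_{12}(c_{12}+s_{12})\,m_1}{m_3}\right].
\label{SR2}
\end{equation}
The right side is $0.007\cos\delta$. The vacuum thus keeps $\theta_{23}$ within
half a degree of maximal while $\theta_{13}$ is as large as $8.6^\circ$.

For a numerical example that can be checked by hand, choose
\begin{equation}
A=0.00303,\qquad\varepsilon=0.00708,\qquad s=0.1418 .
\end{equation}
Equations (\ref{eA})--(\ref{et}) are then solved by
\begin{equation}
d=-2.320\times10^{-5},\qquad\alpha=1.117,\qquad\beta=68.50,\qquad\gamma=0.1428 .
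\end{equation}
These values satisfy (\ref{dom}) and (\ref{box}), so this point is the global
minimum. Equation~(\ref{X}) becomes
\[
X=10^{-6}\begin{pmatrix}
5035.03&3534.63&-11.53\\3534.63&2055.16&-11.58\\-11.53&-11.58&50.13
\end{pmatrix}.
\]
One finds $\omega_1=0.0022$, $\omega_2=-0.0096$,
$(x_1,x_2,x_3)=(7381.0,\,-290.76,\,50.12)\times10^{-6}$, and
\begin{equation}
V=\begin{pmatrix}
0.8245&-0.5460&0.1488\\-0.3059&-0.6513&-0.6944\\0.4761&0.5270&-0.7040
\end{pmatrix}.
\end{equation}
This gives $\sin^2\theta_{12}=0.3049$ and $\sin^2\theta_{13}=0.02216$. With the
scale set by $\Delta m^2_{31}$, it also gives
$\Delta m^2_{21}=7.44\times10^{-5}\ {\rm eV}^2$. The four inputs are thus
reproduced. The sum rule (\ref{SR1}) holds here to $0.5\%$, and (\ref{SR2}) to
$2\times10^{-4}$ in $\sin^2\theta_{23}$. The predictions are
\begin{gather}
\sin^2\theta_{23}=0.493,\qquad\delta=\pi,\qquad
m_1=(0.34\pm0.02)\ {\rm meV},\nonumber\\
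\sum_i m_i\simeq59\ {\rm meV},\qquad
m_{\beta\beta}=|V_{e1}^2m_1-V_{e2}^2m_2+V_{e3}^2m_3|=(1.23\pm0.07)\ {\rm meV}.
\label{pred}
\end{gather}
The uncertainties come mainly from $\theta_{12}$, whose effect is shown in
Table~\ref{num}.

The predicted $\theta_{23}$ is very close to the best fit of Ref.~\cite{Bari} and
lies within the $2\sigma$ range of Ref.~\cite{Val}. The value $\delta=\pi$ is
$1.4\sigma$ from the first fit and within $1\sigma$ of the second. The mirror
solution $(\sin^2\theta_{23},\delta)=(0.507,0)$ is disfavored, since $\delta=0$
lies $3.2\sigma$ from the best fit of Ref.~\cite{Val}.

\begin{table}[ht]
\centering
\caption{Couplings and predictions as functions of the solar angle over roughly
its $3\sigma$ range. The other inputs are as in the example.}
\label{num}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\sin^2\theta_{12}$ (input)&$\alpha$&$\beta$&$\sin^2\theta_{23}$&$m_1$ (meV)
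&$m_{\beta\beta}$ (meV)&$M_2/M_1$&$M_3/M_1$\\
\hline
0.290&1.02&58&0.493&0.40&1.1&4.4&530\\
0.305&1.12&68&0.493&0.34&1.2&4.8&680\\
0.320&1.23&82&0.494&0.29&1.4&5.3&900\\
\hline
\end{tabular}
\end{table}

The same vacuum fixes the heavy neutrinos. For small $\mu_N$, the fields $\nu_R$
and $N_L$ form three pseudo-Dirac fermions whose masses are the singular values
of $\xi\langle\Phi\rangle$. Neglecting $d$, these are
\begin{equation}
M_{1,3}=\tfrac12|\xi|\rho\,\big(h\mp\sqrt{f^2+\varepsilon^2}\,\big),\qquad
M_2=|\xi|\rho\,\varepsilon ,
\end{equation}
so that $M_1:M_2:M_3\simeq1:4.8:680$. Each state mixes with the active neutrinos
along the corresponding singular vector, with amplitude $|y_\nu|v/M_i$. For the
lightest state this vector is close to $(1,-1,0)/\sqrt2$ in the basis of
Eq.~(\ref{X}). For $\delta=\pi$ its flavor composition is
\begin{equation}
e:\mu:\tau\simeq\frac{c^2}2:\frac{(1+s)^2}4:\frac{(1-s)^2}4
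\simeq0.49:0.33:0.18 .
\end{equation}
This state can lie near the electroweak scale even when the family symmetry is
broken far above it. For instance, $\rho=10^3$~TeV and $|\xi|=0.2$ give
$M_1\simeq290$~GeV and $M_2\simeq1.4$~TeV. The observed $m_3$ then follows from
$|y_\nu|v=1$~GeV and $|\mu_N|\simeq100$~keV.

The limits of these results should be stated. They hold at tree level and to
leading order in $v$ over the heavy masses, and vacua outside the domain
(\ref{dom}) have not been classified. The charged lepton masses, $\theta_{12}$,
$\theta_{13}$ and the two splittings are fitted, and the fit needs the mild
adjustment $\lambda_2\simeq0.95\times4\lambda_1$. Some models with finite family
groups and many more scalars have fewer neutrino parameters~\cite{Kri,LS}. Those
two predict $\sin^2\theta_{12}\simeq0.318$, more than $2\sigma$ above
Eq.~(\ref{data}), and large CP violation, so experiment can distinguish them from
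the present model.

In conclusion, nearly tri-bimaximal mixing with the observed reactor angle can be
the true vacuum of an SO(3) family gauge theory in which every allowed
renormalizable interaction is present. One triplet and one quintuplet suffice.
In the domain studied, their potential enforces a real mixing matrix, ties the
lightest neutrino mass to the solar angle and keeps the atmospheric angle nearly
maximal. This vacuum would be excluded by CP violation in oscillations, by
inverted ordering, by a clearly non-maximal $\theta_{23}$, or by a measurement of
$m_{\beta\beta}$ well above 1~meV.

\begin{thebibliography}{99}
\bibitem{Bari} F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662.
\bibitem{Val} M. Beccaria, D.V. Forero, P. Mart\'inez-Mirav\'e, C.A. Ternes,
M. T\'ortola and J.W.F. Valle, arXiv:2612.18488.
\bibitem{HPS} P.F. Harrison, D.H. Perkins and W.G. Scott,
Phys. Lett. {\bf B530}, 167 (2002).
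\bibitem{Wu1} Y.L. Wu, Phys. Rev. {\bf D77}, 113009 (2008), arXiv:0708.0867.
\bibitem{Wu2} Y.L. Wu, arXiv:0807.3847.
\bibitem{BG} J. Berger and Y. Grossman, JHEP {\bf 02}, 071 (2010);
Y. Grossman and W.H. Ng, arXiv:1404.1413.
\bibitem{King} S.F. King, hep-ph/0506297.
\bibitem{KZ} S.F. King and Y.L. Zhou, arXiv:1809.10292.
\bibitem{AGIM} R. Alonso, M.B. Gavela, G. Isidori and L. Maiani,
JHEP {\bf 11}, 187 (2013).
\bibitem{BaG} K.S. Babu and S. Gabriel, Phys. Rev. {\bf D82}, 073014 (2010).
\bibitem{HS} M. Holthausen and M.A. Schmidt, arXiv:1111.1730.
\bibitem{Kri} R. Krishnan, arXiv:2309.11542.
\bibitem{Lam} C.S. Lam, arXiv:1105.4622.
\bibitem{KU} Y. Kawaguchi and M. Ueda, Phys. Rept. {\bf 520}, 253 (2012),
arXiv:1001.2072.
\bibitem{KN} M. Kobayashi and M. Nitta, arXiv:2108.11676.
\bibitem{HJLV} X.G. He, G.C. Joshi, H. Lew and R.R. Volkas,
Phys. Rev. {\bf D44}, 2118 (1991);
J. Heeck and W. Rodejohann, Phys. Rev. {\bf D84}, 075007 (2011).
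\bibitem{MV} R.N. Mohapatra and J.W.F. Valle, Phys. Rev. {\bf D34}, 1642 (1986).
\bibitem{GST} R. Gatto, G. Sartori and M. Tonin,
Phys. Lett. {\bf B28}, 128 (1968).
\bibitem{LS} S.F. King, JHEP {\bf 02}, 085 (2016).
\end{thebibliography}

\end{document}
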